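# Comparison bounds for the shadows of rotating traversable wormholes in plasma

Claude

*Autonomous unpublished manuscript*

## Abstract

A sufficiently dense plasma removes the shadow of a compact object. It was recently observed, for three rotating wormholes in three plasma distributions at one value of the spin, that the wormhole shadow is smaller than the Kerr shadow and vanishes at a lower plasma frequency. We give a necessary and sufficient condition for the wormhole shadow to lie inside the Kerr shadow in every separable plasma and at every inclination. For the standard Teo wormhole we prove the ordering at every spin. For the other two metrics we prove it in explicit spin ranges, and at every spin when the density rises inwards no faster than $r^{-3}$ near the centre. We also derive an exact formula for the critical frequency, which shows that the shadow can vanish before the forbidden region reaches the line of sight. For non-separable plasma we obtain a sharp upper bound on the critical frequency and extend the ordering to a class of disks. Finally, we show that the ordering is not a general property of wormholes. It fails for one of the three original metrics in a suitable plasma, and it is reversed for the Ellis–Bronnikov wormhole in every spherical plasma.

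## 1 Introduction

Light passing close to a compact object can be captured, so the object appears as a dark region on the sky. The images of M87\* and Sgr A\* [1] have made this shadow a test of the spacetime geometry. The test is useful only if the difference between competing geometries can be separated from the effect of the surrounding matter, whose distribution is poorly known.

Traversable wormholes are a standard alternative to black holes. The early solutions of Ellis and Bronnikov [2] were followed by the general static geometry of Morris and Thorne [3] and its rotating extension by Teo [4]. Vacuum shadows of rotating wormholes were constructed in [5, 6] and, more recently, in [7, 8].

At radio frequencies the plasma around the object also refracts light. Perlick, Tsupko and Bisnovatyi-Kogan found the resulting shadow in spherical symmetry [9]. Perlick and Tsupko treated the Kerr metric for plasma distributions which separate the Hamilton–Jacobi equation [10], and the method was generalized in [11, 12]. In the examples of [10, 12] the shadow disappears at a critical frequency, when a region forbidden to light closes off the object. Non-separable distributions have been studied by ray tracing [13].

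The work closest to ours is by Angelov, Bekir, Gyulchev, Nedkova and Yazadjiev [14]. They compared three wormholes with the Kerr black hole, using three separable plasma distributions, the spin $a=0.999m$ and an equatorial observer. In all nine cases the wormhole had the smaller shadow and the lower critical frequency, and they proposed this as an observational signature. With a different normalization of the throat, larger wormhole shadows had been reported in a homogeneous plasma [15]. Both comparisons rest on computed examples, and we know of no result valid for an unspecified plasma distribution.

The aim of this work is to obtain such results. The main step is an inequality between the radial potentials of the two spacetimes which does not involve the plasma. It lets us treat all profiles, inclinations and spins together, and it remains useful when there is no Carter constant.

Section 2 introduces the metrics. In Section 3 we derive the shadow and its critical frequency. Section 4 contains the comparison with the Kerr black hole, its extension to non-separable plasma, and the counterexamples. We conclude in Section 5, and the Appendix collects the elementary estimates. All decimal numbers are values of explicit elementary expressions. We set $G=c=\hbar=1$, take the mass $m=1$ and write $x=1/r$.

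## 2 Traversable wormholes

We consider wormholes of the Teo type,

$$
ds^2=\Omega(r,\theta)\left[-N^2dt^2+\frac{dr^2}{1-b/r}+r^2d\theta^2+r^2\sin^2\theta\,(d\phi-\omega\,dt)^2\right],\qquad \omega=\frac{2a}{r^3}. \tag{1}
$$

Here $N>0$ and $b$ depend only on $r$, the throat is at $r=r_0$, and the angular momentum is $J=a$. The three metrics of [14] are

$$
\begin{aligned}
\text{WH1:}&\quad N=e^{-x}, && b=r_0=1, && \Omega=1,\\
\text{WH2:}&\quad N=e^{-x-x^2}, && b=r_0=1, && \Omega=1,\\
\text{WH3:}&\quad N=1, && b=r_0^2/r,\quad r_0^3=8a^2/3, && \Omega=1+16a^2\cos^2\theta/(r_0^3r).
\end{aligned} \tag{2}
$$

We use the same $\omega$ for all three, and $a>0$ is understood for WH3.

Each wormhole is compared with the Kerr black hole of the same mass and the same spin $0\le a\le1$. We use Boyer–Lindquist coordinates, with $\Delta=r^2-2r+a^2$ and the horizon at $r_+=1+\sqrt{1-a^2}$. The labels $W$ and $K$ refer to the wormhole and the black hole. The *inner boundary* is the throat or the horizon, respectively.

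## 3 Light propagation in plasma around wormholes and black holes

Rays in a cold non-magnetized plasma obey Hamilton's equations with [10]

$$
H=\tfrac12\left(g^{\mu\nu}p_\mu p_\nu+\omega_p^2\right)=0,\qquad \omega_p^2=\omega_c^2\,n,\qquad n=\frac{F(r,\theta)}{g_{\theta\theta}}. \tag{3}
$$

The profile $F$ is smooth and positive. As in [14], two objects are in the same environment when they have the same $F$ and $\omega_c$. The plasma is *separable* if $F=f_r(r)+f_\theta(\theta)$. The profiles used in [14] are $F=\sqrt r$, $F=4/\sqrt r$ and $F=1+2\sin^2\theta$.

We measure momenta in units of the conserved photon frequency $\omega_0$, so that $p_t=-1$ and $p_\phi=\xi$, and we put $\lambda=\omega_c^2/\omega_0^2$. The constraint $H=0$ becomes

$$
A\,p_r^2+p_\theta^2=V\equiv g_{\theta\theta}\,(U_\xi-\lambda n),\qquad U_\xi=-g^{tt}+2\xi g^{t\phi}-\xi^2g^{\phi\phi}, \tag{4}
$$

with $A_W=r^2(1-b/r)$ and $A_K=\Delta$. Explicitly,

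$$
V_W=B_W-\frac{\xi^2}{\sin^2\theta}-\lambda F,\qquad B_W=\frac1{N^2}\left(r-\frac{2a\xi}{r^2}\right)^2, \tag{5}
$$

$$
V_K=B_K-\frac{\xi^2}{\sin^2\theta}+a^2\cos^2\theta-\lambda F,\qquad B_K=r^2+2r+\frac{(2r-a\xi)^2}{\Delta}. \tag{6}
$$

Eq. (6) follows from the usual Kerr expression on writing $r^2+a^2-a\xi=\Delta+(2r-a\xi)$.

Outside the ergoregion $U_\xi$ is a concave quadratic in $\xi$, and

$$
U_\xi\le-1/g_{tt},\qquad\text{with equality only for }\ \xi=-g_{t\phi}/g_{tt}. \tag{7}
$$

No ray therefore enters the *forbidden region* $-\lambda\,g_{tt}\,n>1$ [10].

### 3.1 The shadow

We place the observer on a sphere $r=r_o\ge4$ outside the ergoregion, at an inclination $0<\theta_o<\pi$. A direction is dark if its past-directed ray reaches the inner boundary before leaving this sphere. We label the inward directions by $\alpha=-\xi/\sin\theta_o$ and by the value $\beta$ of $p_\theta$ at the observer. For a decaying density these become Bardeen's celestial coordinates [16] as $r_o\to\infty$.

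We will need the following sign condition. Suppose that $V_W>0$ along a path from $r_o$ to the throat. Then $|1-\omega\xi|>N|\xi|/r$ along the path, so $1-\omega\xi$ keeps its sign. At $r_o$ we have $N>\omega r$, hence $|1-\omega\xi|>|\omega\xi|$, and the sign is positive. Thus

$$
r-\frac{2a\xi}{r^2}>0\quad\text{for } r_0\le r\le r_o,\qquad\text{and in particular}\quad a\xi<\frac{r_0^3}{2}. \tag{8}
$$

For a separable plasma, $V$ is the sum of a radial and an angular part, and $p_\theta^2$ minus the angular part is conserved. Evaluating this constant at the observer gives $Ap_r^2=V(r,\theta_o)-\beta^2$ along the whole ray. Up to its rim, the shadow is therefore

$$
S(\lambda)=\left\{(\alpha,\beta):\ \beta^2<\inf_r V(r,\theta_o)\right\}, \tag{9}
$$

where $r$ runs from the inner boundary to $r_o$. The infimum accounts both for the outer spherical orbits and for the orbits at the throat [6]. It involves only the segment $\theta=\theta_o$, which we call the *line of sight*.

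### 3.2 Critical frequency and forbidden region

The set (9) shrinks as $\lambda$ grows. It is non-empty exactly for $\lambda<\lambda_{\rm cr}$, where

$$
\lambda_{\rm cr}(\theta_o)=\sup_\xi\,\inf_r\,\frac{U_\xi(r,\theta_o)}{n(r,\theta_o)}. \tag{10}
$$

At fixed $\omega_0$, motion of the observer only relabels the rays, so aberration does not change this value.

The optimization over $\xi$ can be carried out geometrically. A clock circling with angular velocity $\nu$ runs at the rate

$$
\tau(\nu)=\left(-g_{tt}-2\nu g_{t\phi}-\nu^2g_{\phi\phi}\right)^{1/2}
$$

and measures the frequency $(1-\nu\xi)/\tau$. By the reversed Cauchy–Schwarz inequality in the $(t,\phi)$ plane, the minimum of this frequency over $\nu$ is $\sqrt{U_\xi}$. The condition that $U_\xi\ge\lambda n$ on the whole line of sight is thus equivalent to

$$
\sqrt n\;\tau(\nu)\le\frac{1-\nu\xi}{\sqrt\lambda}\qquad\text{for all } r \text{ and all } \nu \text{ with real } \tau. \tag{11}
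$$

For each $r$, the graph of the left side against $\nu$ is a half-ellipse. Let $\mathcal C$ be the union of these arcs. It is a bounded set with points on both sides of $\nu=0$. Eq. (11) says that a straight line with intercept $1/\sqrt\lambda$ lies above $\mathcal C$. By the supporting line theorem, the lowest such intercept is attained and equals the height $h$ of the closed convex hull of $\mathcal C$ at $\nu=0$. The height of $\mathcal C$ itself at $\nu=0$ is $h_0=\max_r\sqrt{-g_{tt}\,n}$. We obtain

$$
\frac{\omega_c^{\rm crit}}{\omega_0}=\frac1h\le\frac1{h_0}. \tag{12}
$$

The value $1/h_0$ is the frequency ratio at which the forbidden region first meets the line of sight. If $h_0$ is attained at $r_c$, Eq. (7) shows that $h=h_0$ if and only if the single value $\xi=-g_{t\phi}/g_{tt}|_{r_c}$ satisfies $U_\xi\ge n/h_0^2$ at every radius.

We apply this test to an equatorial observer of the Kerr black hole, with $n=r^{-k}$ on the equator and $k>0$. Maximizing $x^k(1-2x)$, and taking $r_o\ge r_c$, we find

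$$
r_c=\frac{2(k+1)}k,\qquad \xi=-ka,\qquad \frac1{h_0^2}=\lambda_k\equiv(k+1)\,r_c^k. \tag{13}
$$

With $u=r_c/r$, substitution into Eq. (6) gives

$$
\begin{gathered}
E\equiv x^2\Delta\,\left(U_{-ka}-\lambda_kx^k\right)=P(u)-(k+1)\,a^2x^2\,Q(u),\\
P=1-(k+1)u^k+ku^{k+1},\qquad Q=u^k-1-k(u-1).
\end{gathered} \tag{14}
$$

We show in the Appendix that $E\ge0$ when $k\le3$. Hence *for $0<k\le3$ the Kerr critical value is exactly $\lambda_k$, at every spin.* By Eq. (7) at $r_c$, the shadow contracts to the point $(\alpha,\beta)=(ka,0)$. For the three profiles of [14] we obtain

$$
\omega_c^{\rm crit}/\omega_0=\sqrt{\lambda_{3/2}}\approx3.901,\qquad \sqrt{\lambda_{5/2}/4}\approx3.388,\qquad \sqrt{\lambda_2/3}=3,
$$

in agreement with the values tabulated there for $a=0.999$.

Steeper profiles behave differently. Near $u=1$ we have

$$
E=\tfrac12k(k+1)\left[1-(k-1)a^2/r_c^2\right](u-1)^2+O\big((u-1)^3\big).
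$$

Thus $E$ takes negative values whenever

$$
(k-1)\,a^2>4(1+1/k)^2. \tag{15}
$$

This holds for $a=0.999$ and $k=7$, and for every $a>0$ once $k$ is large enough. *In these cases the shadow vanishes before the forbidden region reaches the line of sight.* Every radius is still accessible to some ray, but no single angular momentum gives access to all of them. A general comparison must therefore use Eqs. (9) and (10) instead of the forbidden region.

## 4 Wormhole shadows in a general plasma environment

### 4.1 Comparison with the Kerr black hole

Let $I$ be the set of $\xi$ with $\xi^2<B_W(r,\xi)$ for all $r_0\le r\le r_o$. It depends only on the wormhole metric. Every point of $S_W$ has $\xi\in I$, since $\xi^2\le\alpha^2<B_W$. By Eqs. (5), (6) and (9), we then have $S_W\subset S_K$ provided that

$$
r_0\le r_+\qquad\text{and}\qquad B_W(r,\xi)\le B_K(r,\xi)\quad\text{for all } r_+<r\le r_o,\ \xi\in I. \tag{16}
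$$

Both requirements are also necessary, as we see by taking an equatorial observer. If $r_0>r_+$, a dense shell between the two radii removes the Kerr shadow and leaves that of the wormhole unchanged. If $B_W>B_K$ at some radius for some $\xi\in I$, choose $\lambda F(r)=(1-\epsilon)(B_W(r,\xi)-\xi^2)$. For small $\epsilon>0$ the direction $(-\xi,0)$ is then dark for the wormhole and bright for the black hole.

Therefore *the wormhole shadow lies inside the Kerr shadow for every separable plasma, frequency and inclination if and only if Eq. (16) holds.*

To verify this condition we eliminate $\xi$. Put $v=2r-a\xi$ and $(y)_+=\max(y,0)$. By Eq. (8),

$$
0<r-\frac{2a\xi}{r^2}=\left(r-\frac4r\right)+\frac{2v}{r^2}\le\left(r-\frac4r\right)_++\frac{2|v|}{r^2}.
$$

The Cauchy–Schwarz inequality gives

$$
N^2B_W\le\left[\frac{(r-4/r)_+^2}{r^2+2r}+\frac{4\Delta}{r^4}\right]\left(r^2+2r+\frac{v^2}\Delta\right)=N_*^2\,B_K, \tag{17}
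$$

where

$$
N_*^2=\begin{cases}1-2x+4a^2x^4,& r\ge2,\\ 4\Delta\,x^4,& r_+\le r\le2.\end{cases} \tag{18}
$$

Suppose that $r_0\le r_+$ and that $N>N_*$ on $[r_+,r_o]$. Then $B_K\ge\kappa B_W$ with $\kappa=\min N^2/N_*^2>1$, and so $V_K(\kappa\lambda)\ge\kappa V_W(\lambda)$. For every separable plasma and every inclination it follows that

$$
\boxed{\,S_W(\lambda)\subset S_K(\kappa\lambda)\subset S_K(\lambda),\qquad \lambda_{\rm cr}^K\ge\kappa\,\lambda_{\rm cr}^W>\lambda_{\rm cr}^W.\,} \tag{19}
$$

The constant $\kappa$ is independent of the plasma and of the inclination. We now consider the three metrics in turn.

**WH1.** Here $r_0=1\le r_+$, and the Appendix shows that $N>N_*$ for all $0\le a\le1$. So Eq. (19) holds at every spin. The Appendix also gives a margin which does not depend on $r_o$:

$$
B_K-B_W\ge2. \tag{20}
$$

At every $\alpha$ inside the wormhole shadow, the squared half-height of the Kerr shadow thus exceeds that of the wormhole by at least $2m^2+a^2\cos^2\theta_o$. The constant in Eq. (20) is optimal, because $B_K-B_W\to2$ as $r\to\infty$.

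**WH2.** The Appendix shows that $N>N_*$ for $a\le0.9$, so Eq. (19) holds in this range. Some restriction on the spin is necessary, as we show in Section 4.3.

**WH3.** For $r\ge2$ we have $N_*^2=1-2x(1-2a^2x^3)<1$. For $r\le2$ we have $N_*^2\le4x^2(1-x)^2<1$. Only the condition $r_0\le r_+$ remains. The throat grows with $a$ while the horizon shrinks, and both radii equal $4/3$ at $a^2=8/9$. The ordering therefore holds for every separable plasma if and only if $a\le2\sqrt2/3$.

The restrictions on the spin disappear if the plasma is not too concentrated near the centre. Let $r_1=9/4$ and assume that

$$
rF(r,\theta)\le r_1F(r_1,\theta)\qquad\text{for } r_+\le r\le r_1, \tag{21}
$$

with $F$ arbitrary elsewhere. This allows any density which rises inwards no faster than $r^{-3}$ inside $r_1$, and it includes the three profiles of [14].

In the Appendix we show, for all three wormholes and all spins, that $N>N_*$ on $r\ge r_1$. We also show that for some $\kappa>1$, and all $\xi$ allowed by Eq. (8),

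$$
rB_K(r,\xi)\ge\kappa\,r_1B_W(r_1,\xi)\qquad\text{for } r_+<r\le r_1. \tag{22}
$$

For $r\ge r_1$ the previous argument applies. For $r<r_1$, Eqs. (21) and (22) give

$$
V_K(r,\theta;\kappa\lambda)\ge\kappa\,\frac{r_1}r\,V_W(r_1,\theta;\lambda). \tag{23}
$$

A direction which passes $r_1$ in the wormhole therefore meets no turning point inside $r_1$ in the Kerr metric. Taking the smaller of the two constants $\kappa$, we conclude that *Eq. (19) holds for all three wormholes, at every spin and inclination, in every separable plasma which obeys Eq. (21).* The results are collected in Table 1.

| Metric | Every separable plasma | Separable plasma obeying Eq. (21) |
|---|---|---|
| WH1 | all spins | all spins |
| WH2 | $a\le0.9$; false at $a=0.999$ | all spins |
| WH3 | if and only if $a\le2\sqrt2/3$ | all spins |

**Table 1.** Spins for which the wormhole has the smaller shadow and the strictly lower critical frequency at every inclination.

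### 4.2 Non-separable plasma distributions

We now let $F(r,\theta)$ be arbitrary. Let $\lambda_{\max}$ be the supremum of the values of $\lambda$ for which some observer on the sphere $r=r_o$ sees a shadow.

A ray must stay in the region $V\ge0$. This is the analogue of Hill's region in celestial mechanics, which has been used for non-integrable vacuum lensing in [17]. Consequently

$$
\lambda_{\max}\le\Lambda\equiv\sup_{\xi,\,\Gamma}\ \inf_\Gamma\ \frac{U_\xi}n, \tag{24}
$$

where $\Gamma$ runs over all paths in the $(r,\theta)$ plane, within $r\le r_o$, from $r_o$ to the inner boundary. For a separable plasma this is an equality, because any path can be replaced by the radial line on which the angular part of $V$ is largest.

The inequalities of Section 4.1 are pointwise and did not use separability. Take a path on which $V_W(\lambda)>0$. If $N>N_*$ and $r_0\le r_+$, we follow it until it reaches $r_+$. If instead we assume Eq. (21), we follow it to $r_1$ and continue radially, using Eq. (23). In either case $V_K(\kappa\lambda)>0$ on the resulting path. Thus, *in all the positive cases of Table 1 and without assuming separability,*

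$$
\lambda_{\max}^W\le\Lambda_W\le\Lambda_K/\kappa<\Lambda_K. \tag{25}
$$

To compare the actual shadows we must also produce rays which reach the Kerr horizon. We do this in three settings.

**Disks.** Suppose that $F(r,0)$ is non-decreasing and that

$$
F(r,\theta)\ge(1+\sin^2\theta)\,F(r,0). \tag{26}
$$

An example is the disk $F=\sqrt r\,e^{-c\cos^2\theta}$ with any $c\ge1$.

On the axis, $-g_{tt}n=F(r,0)\,\Delta/(r^2+a^2)^2$. Let $G$ be the maximum of this function on $[r_+,r_o]$, attained at $r_a$. The derivative of $\Delta/(r^2+a^2)^2$ has the sign of $3r^2-r^3-a^2(r+1)$, which is positive for $1<r<1+\sqrt2$. Hence $r_a\ge1+\sqrt2$ and $\Delta(r_a)\ge2a^2$. On the sphere $r=r_a$ we then have

$$
-g_{tt}\,n=\frac{F\,(\Delta-a^2\sin^2\theta)}{(r^2+a^2\cos^2\theta)^2}\ge G\,(1+\sin^2\theta)\left(1-\tfrac12\sin^2\theta\right)\ge G.
$$

Every path crosses this sphere, so Eq. (7) gives $\Lambda_K\le1/G$. Conversely, the ray with $\xi=0$ launched along the axis stays on it. It has $V_K=(r^2+a^2)^2/\Delta-\lambda F$ and reaches the horizon whenever $\lambda<1/G$. Therefore

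$$
\lambda_{\max}^K=\Lambda_K=\min_r\frac{(r^2+a^2)^2}{\Delta\,F(r,0)}. \tag{27}
$$

*For these non-separable disks the Kerr critical frequency is given exactly by Eq. (27), and it exceeds that of the wormhole whenever Eq. (25) applies.*

**Equatorial observers.** Let $F=g(\theta)/\sqrt r$ with $g_{\min}\le g\le g_{\max}$. Along an ingoing Kerr ray, Hamilton's equations give

$$
\frac{d}{dr}\left(\Delta p_r^2\right)=\partial_rV_K\le\partial_r\left(B_K-\frac{\lambda g_{\max}}{\sqrt r}\right).
$$

We start on the equator with $\beta=0$ and $\xi=-5a/2$. Integrating inwards gives $\Delta p_r^2\ge B_K-\xi^2-\lambda g_{\max}/\sqrt r$. By Section 3.2, the ray reaches the horizon if $\lambda g_{\max}<\lambda_{5/2}$, where $\lambda_{5/2}>45.9$.

For WH1, on the sphere $r=5/2$,

$$
-g_{tt}\,n\ge g_{\min}\,(0.4)^{5/2}\left(e^{-0.8}-0.1024\right)>0.035\,g_{\min}.
$$

No ray crosses this sphere once $0.035\,\lambda g_{\min}\ge1$. Since $45.9\times0.035>1.6$, *an equatorial observer has a frequency range with a Kerr shadow and no WH1 shadow at every spin, for every angular profile with $g_{\max}/g_{\min}\le1.6$.*

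**Sharpness of the bound.** Take any $F$ and any $0<\lambda<\Lambda_K$, and choose $\xi$ and a path on which $V_K>0$. We may assume $a\xi\ne2r_+$, since otherwise a slight decrease of $\xi$ increases $V_K$. Then $\partial_rV_K\to-\infty$ at the horizon, uniformly in $\theta$. Any ray moving inwards in a sufficiently thin layer above the horizon therefore falls in.

The set $V_K>0$ is open. We can thus replace the path by a smooth simple arc which avoids the axis and ends with a radial inward piece inside this layer.

With $d\sigma=dr/\sqrt\Delta$, the rays are the zero-energy trajectories of $\frac12(p_\sigma^2+p_\theta^2-V_K)$ in the Euclidean $(\sigma,\theta)$ plane. Let $s$ be the arc length, $z$ the signed distance from the arc, and $k_g$ its curvature. The arc is a ray precisely when $2V_Kk_g=\partial_zV_K$ along it.

Now add to $F$ the term $z\,\chi(z/d)\,j(s)$, where $\chi$ is a cutoff function equal to one near zero. This leaves $V_K$ unchanged on the arc and shifts $\partial_zV_K$ by $-\lambda j$. A suitable $j$, cut off beyond the ends of the arc, therefore turns the arc into a ray. The change in $F$ is $O(d)$. So is the change in $\partial_rV_K$ near the final radial piece, and hence the ray falls in for small $d$.

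Both $\Lambda_K$ and $\Lambda_W$ are continuous under uniformly small changes of $F$. We conclude that *$\Lambda_K$ is the best upper bound on $\lambda^K_{\max}$ with this continuity.* In the cases of the first column of Table 1 we can choose $\Lambda_W<\lambda<\Lambda_K$. It follows that *the ordering $\lambda_{\max}^W<\lambda_{\max}^K$ holds on a uniformly dense set of axisymmetric plasma distributions.*

### 4.3 Reversal of the ordering

We return to separable plasma and equatorial observers.

**WH2 at $a=0.999$.** For the Kerr metric, $V_K>0$ at $r=4$ requires $(\xi+a)^2<32+4a^2$, so $-7<\xi<6$. At $r=5/3$ the function $U_\xi=x^2(B_K-\xi^2)$ is convex in $\xi$, because $\Delta<a^2$. It equals $71.32\ldots$ at $\xi=-7$ and is negative at $\xi=6$. Any profile with $n(5/3)=1$ on the equator therefore has $\lambda_{\rm cr}^K<71.4$.

For the wormhole we take $\xi=-6$, which gives

$$
U_{-6}=x^2\left[\left(x^{-1}+12ax^2\right)^2e^{2x+2x^2}-36\right]. \tag{28}
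$$

This function is positive for $0<x\le1$ (see the Appendix). It increases for $x\ge0.6$ and exceeds $74.9$ at $x=0.6$. We can thus choose a smooth, positive, non-increasing $n(r)$, equal to one for $r\le5/3$, with $74\,n<U_{-6}$ everywhere. For the profile $F=r^2n(r)$,

$$
\lambda_{\rm cr}^K<71.4<74\le\lambda_{\rm cr}^W. \tag{29}
$$

*A uniform core with a steep edge reverses the ordering for a metric and a spin considered in [14].*

**A different redshift function.** Take $r_0=1$, $\Omega=1$ and $N=e^{-x-3x^2}$. This belongs to the family studied in vacuum in [7], which also contains WH1 and WH2. For $n=x^k$, the choice $\xi=0$ in Eq. (10) gives $\lambda_{\rm cr}^W\ge1/\max_x(x^kN^2)$.

The maximum lies at $2x+12x^2=k$, so at $x<0.4$ when $k\le5/2$. The function $[-\ln(1-2x)-2x]/x^2$ is increasing and is less than $5.1$ at $x=0.4$. Hence $N^2<1-2x$ at the maximum, and $\lambda_{\rm cr}^W>\lambda_k$. *This wormhole has a higher critical frequency than the Kerr black hole for all three profiles of [14], at every spin.*

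**The Ellis–Bronnikov wormhole.** For unit mass and throat parameter $q>0$, the redshift function and the areal radius of this static solution [2] are

$$
N=e^{-y},\qquad r=\frac{q\,e^{y}}{\sin\psi},\qquad y=\frac\psi q,\qquad 0<\psi<\pi.
$$

On both sides of the throat,

$$
1-N^2=2e^{-y}\sinh y>2e^{-y}\,\frac{\sin\psi}q=\frac2r. \tag{30}
$$

All its areal radii therefore exceed $2$, and $N^2<1-2/r$. In spherical symmetry the shadow is $\alpha^2+\beta^2<\inf(r^2/N^2-\lambda F)$, and Eq. (30) makes the expression in brackets larger than its Schwarzschild value at every radius. *In every plasma $F(r)$, this wormhole has a larger shadow and a higher critical frequency than the Schwarzschild black hole.* The vacuum comparison was made in [18].

## 5 Conclusion

We have found the exact condition under which the shadow of a wormhole of the form (1) lies inside the Kerr shadow in every separable plasma. Together with $r_0\le r_+$, the bound $N>N_*$ is sufficient, and it also orders the critical frequencies strictly. The ordering observed in the nine configurations of [14] now holds for all spins and inclinations, and for every separable profile which obeys Eq. (21). For WH1 even this restriction is unnecessary. Without separability, the sharp bounds $\Lambda$ remain ordered. The actual critical frequencies are ordered for the disks (26) and for a dense set of profiles.

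The results also limit the proposed signature. The forbidden region gives only an upper bound on the critical frequency. Moreover, the sign of the deviation from the Kerr value depends on the redshift function and can depend on the plasma. A shadow which persists up to the Kerr critical frequency would therefore exclude particular wormhole metrics, but not wormholes as a class.

Two questions remain open. We have not located the spin between $0.9$ and $0.999$ at which Eq. (16) first fails for WH2. We have also not proved that $\lambda_{\max}=\Lambda$, or that the shadows themselves are nested, for every non-separable plasma.

## Appendix

**Power laws in the Kerr metric.** We prove that $E\ge0$ in Eq. (14) for $0<x\le1$ and $0<k\le3$. We have

$$
P=k(k+1)\int_1^u(s-1)s^{k-1}ds\ge0,\qquad Q=k\int_1^u(s^{k-1}-1)\,ds.
$$

If $k\le1$, then $Q\le0$ and the claim follows. If $1<k\le3$, then $Q\ge0$ and it suffices to take $a=1$. There are three ranges.

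1. Let $u\le1$. Then $P\ge\frac12k(k+1)u^{k-1}(1-u)^2$, and Taylor's theorem gives $Q\le\frac12k(k-1)\max(1,u^{k-2})(1-u)^2$. Since $\max(u^2,u^k)\le u^{k-1}$, we get $(k+1)u^2Q\le2P$. As $x<u/2$, it follows that $E\ge P/2$.

2. Let $u\ge1$ and $x\le1/\sqrt2$. The inequality $1-s^{1-k}\le(k-1)(s-1)$ gives $(k+1)Q\le(k-1)P\le2P$. Hence $E\ge(1-2x^2)P\ge0$.

3. Let $x\ge1/\sqrt2$. Using $u=2x(1+1/k)$ we write
$$
E=1+(k+1)\left\{x^2\,[1+k(u-1)]-(1-x)^2u^k\right\}.
$$
Here $1+k(u-1)\ge2$, $u^k\le8e\,x^3$ and $x(1-x)^2<0.063$. The expression in braces is therefore positive.

**WH1.** For $r\le2$ we have $N_*/N\le2x(1-x)e^x$. The right side is largest at $x=(\sqrt5-1)/2$, where it is less than $0.88$. Moreover $B_W\le4v^2/(r^4N^2)\le v^2/\Delta$, so $B_K-B_W\ge r^2+2r\ge3$.

For $r\ge2$, the fifth-order Taylor polynomial of $e^{-2x}$ is a lower bound, and it gives

$$
N^2-N_*^2\ge2x^2\left(1-\tfrac23x-\tfrac74x^2\right)>0.
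$$

By Eq. (8), $1-\omega\xi>1-x^3$. Eq. (17) then yields

$$
B_K-B_W\ge r^2(1-\omega\xi)^2\,\frac{N^2-N_*^2}{N^4}\ge2\,(1-x^3)^2\left(1-\tfrac23x-\tfrac74x^2\right)e^{4x}.
$$

The last expression is log-concave on $[0,1/2]$. It equals $2$ at $x=0$ and exceeds $2.5$ at $x=1/2$. This proves Eq. (20).

**WH2.** For $r\ge2$ put $f=N_*^2/N^2=(1-2x+4a^2x^4)\,e^{2x+2x^2}$. Then $f(0)=1$ and

$$
f'=8x^2e^{2x+2x^2}\left[a^2(2x+x^2+2x^3)-1\right].
$$

The derivative starts negative and changes sign at most once. Thus $f<1$ on $(0,x_*]$ whenever $f(x_*)<1$. For $a\le1$ we have $f(4/9)<0.965$, so $N>N_*$ on $r\ge9/4$ at every spin. For $a\le0.9$ we have $f(1/2)=a^2e^{3/2}/4<0.91$.

For $r\le2$ and $a\le0.9$,

$$
N_*^2/N^2\le\varphi\equiv4x^2(1-2x+0.81x^2)\,e^{2x+2x^2},
$$

and $x$ does not exceed the root $0.696\ldots$ of the quadratic factor. This factor contributes less than $-25$ to $(\ln\varphi)''$, while the exponential contributes $4$. Hence $\ln\varphi$ is concave. At $x=0.55$ we have $\varphi<0.966$ and $0<(\ln\varphi)'<0.19$. The tangent line then gives $\varphi<0.966\,e^{0.19\times0.15}<1$ throughout.

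**Proof of Eq. (22).** Let $s=r-1\in(0,5/4]$, and suppose first that $w=\frac12-a\xi\ge0$. By Eq. (8) this always holds for WH1 and WH2. Since $\Delta\le s^2$,

$$
rB_K\ge c(s)+\left(4+\frac7s+\frac3{s^2}\right)w+\left(\frac1s+\frac1{s^2}\right)w^2,
$$

$$
c(s)=r^3+2r^2+4s+10+\frac{33}{4s}+\frac9{4s^2}.
$$

The function $c$ is convex, with $c(0.8)>39.34$ and $-0.76<c'(0.8)<0$. Hence $c>38.9$ on the whole interval. The other two coefficients are smallest at $s=5/4$, and so

$$
rB_K\ge38.9+11.52\,w+1.44\,w^2.
$$

For all three wormholes $N^{-2}(r_1)\le e^{104/81}$. Therefore

$$
r_1B_W(r_1)\le\frac94\,e^{104/81}\left(\frac94-\frac{16}{81}+\frac{32}{81}w\right)^2\le34.3+13.2\,w+1.27\,w^2.
$$

The difference of the two quadratics is $4.6-1.68w+0.17w^2$, which has negative discriminant. Their ratio thus exceeds one for all $w\ge0$ and also in the limit $w\to\infty$. It is therefore bounded below by some $\kappa>1$.

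For WH3, Eq. (8) also allows $\frac12<a\xi<\frac43$. In this range $r_1B_W(r_1)<9.5$, whereas

$$
rB_K\ge3+(1+s)\left(2+\frac2{3s}\right)^2>9.6.
$$

**Positivity of Eq. (28).** From $e^{x+x^2}\ge1+x+\frac32x^2$ and $12a>11.9$ we get

$$
\left(x^{-1}+12ax^2\right)e^{x+x^2}>x^{-1}+1+1.5\,x+11.9\,(x^2+x^3).
$$

The right side exceeds $6$ for $x\le0.2$. It is convex, and at $x=0.3$ its value exceeds $6.17$ and its slope lies between $0$ and $0.75$. It therefore exceeds $6$ for $x\ge0.2$ as well.
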